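\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ot}{\otimes}
\newcommand{\ep}{\epsilon}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\oV}{\overline{V}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\begin{center}
\LARGE\bf A syzygy theorem for tridiagonal pairs
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A tridiagonal pair consists of two diagonalizable linear maps on a
finite-dimensional vector space, each block tridiagonal with respect to the
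eigenspaces of the other, that together act irreducibly. Each map has the same
number $d+1$ of eigenspaces, and their dimensions $\rho_0,\ldots,\rho_d$ form the
shape of the pair. If one fixes the eigenvalues and drops irreducibility, one
obtains the modules for an algebra $T$ introduced by Nomura and Terwilliger.
We prove that $T$ has global dimension exactly $d$. We show that every
finite-dimensional $T$-module has a projective resolution whose terms depend
only on the dimensions of the eigenspaces, through a formula involving the
Catalan numbers. As a consequence, for a tridiagonal pair on $V$ the last
nonzero group $\Ext^n_T(V,V)$ occurs at $n=d$, and
$\sum_n(-1)^n\dim\Ext^n_T(V,V)=(\sum_i(-1)^i\rho_i)^2$.
These results hold over every field and for every type of eigenvalue sequence.
We apply them to the $q$-Onsager algebra.
\end{abstract}

\section{Introduction}

We work over an arbitrary field $\K$. Modules are left modules unless we say
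otherwise. Our subject is the following object, which arose in the theory of
$P$- and $Q$-polynomial association schemes.

\begin{definition}[{\cite[Definition 1.1]{ITT}}]\label{def:tdp}
Two linear maps $A,A^*$ on a nonzero finite-dimensional vector space $V$ form
a \emph{tridiagonal pair} if:
\begin{itemize}
\item[(i)] both maps are diagonalizable;
\item[(ii)] the eigenspaces of $A$ can be listed as $V_0,\ldots,V_d$ so that
$A^*V_i\subseteq V_{i-1}+V_i+V_{i+1}$ for all $i$;
\item[(iii)] the eigenspaces of $A^*$ can be listed as
$V^*_0,\ldots,V^*_\delta$ so that
$AV^*_i\subseteq V^*_{i-1}+V^*_i+V^*_{i+1}$ for all $i$;
\item[(iv)] the only subspaces invariant under both maps are $0$ and $V$.
\end{itemize}
A space whose subscript is out of range is taken to be zero.
\end{definition}

\begin{note}
The star is only a label. It does not indicate an adjoint.
\end{note}

Some basic facts from \cite{ITT} set the stage. One has $d=\delta$, and this
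number is the \emph{diameter}. The spaces $V_i,V^*_i,V_{d-i},V^*_{d-i}$ have a
common dimension $\rho_i$, and $\{\rho_i\}_{i=0}^d$ is the \emph{shape}. Let
$\theta_i$ and $\theta^*_i$ be the eigenvalues on $V_i$ and $V^*_i$. Then
$(\{\theta_i\}_{i=0}^d;\{\theta^*_i\}_{i=0}^d)$ is \emph{feasible}. This means
that the $\theta_i$ are distinct, the $\theta^*_i$ are distinct, and all the
ratios
\[
 \frac{\theta_{i-2}-\theta_{i+1}}{\theta_{i-1}-\theta_i},\qquad
 \frac{\theta^*_{i-2}-\theta^*_{i+1}}{\theta^*_{i-1}-\theta^*_i}
 \qquad\qquad(2\le i\le d-1)
\]
have one and the same value.

\begin{definition}[{\cite[Definition 2.4]{NT:structure}}]\label{def:T}
Fix a feasible sequence in $\K$. The algebra $T$ is generated by two families
$\{e_i\}_{i=0}^d$ and $\{e^*_i\}_{i=0}^d$, each consisting of orthogonal
idempotents with sum $1$, subject to the relations
\[
 e^*_ia^ke^*_j=0,\qquad e_i{a^*}^ke_j=0\qquad\qquad(0\le k<|i-j|).
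\]
Here $a=\sum_i\theta_ie_i$ and $a^*=\sum_i\theta^*_ie^*_i$.
\end{definition}

A $T$-module is thus a pair of maps that satisfies (i)--(iii) for the given
eigenvalues, except that some eigenspaces may be zero and the dimension may be
infinite. A tridiagonal pair with these eigenvalues is an irreducible
$T$-module. Nomura and Terwilliger used $T$ to prove
$\rho_i\le\rho_0\binom di$ \cite{NT:shape}, and with Ito they used it to
classify the tridiagonal pairs over an algebraically closed field \cite{INT}.
The algebra $T$ is not semisimple for $d\ge1$, so the classification leaves open
how the irreducible modules fit together. That is the question we address.

Let $C_k=\frac1{k+1}\binom{2k}k$ be the $k$th Catalan number. For $k,n\ge1$
and $m\ge0$ put
\begin{equation}\label{eq:bnu}
 b_k(m)=C_{k-1}\binom{m+k-1}{2k-1},\qquad\qquad
 \nu_n(m)=\sum_{k=n}^m(-1)^{k-n}b_k(m).
\end{equation}
Both $b_n(m)$ and $\nu_n(m)$ vanish for $n>m$. The first nonzero values are as
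follows.
\[
\begin{array}{c|l|l}
 m & b_1(m),\ldots,b_m(m) & \nu_1(m),\ldots,\nu_m(m)\\ \hline
 1 & 1 & 1\\
 2 & 2,\ 1 & 1,\ 1\\
 3 & 3,\ 4,\ 2 & 1,\ 2,\ 2\\
 4 & 4,\ 10,\ 12,\ 5 & 1,\ 3,\ 7,\ 5\\
 5 & 5,\ 20,\ 42,\ 40,\ 14 & 1,\ 4,\ 16,\ 26,\ 14
\end{array}
\]
Our main result is an analogue of Hilbert's syzygy theorem.

\begin{theorem}\label{thm:main}
For every field and every feasible sequence the following hold.
\begin{itemize}
\item[\rm(i)] The algebra $T$ has global dimension $d$.
\item[\rm(ii)] Every finite-dimensional $T$-module $V$ has a projective
resolution
\[
 0\to P_d\to\cdots\to P_1\to T\ot V\to V\to0
\]
in which
\[
 P_n=\bigoplus_{i,j=0}^d
 \bigl((Te_i\ot e_jV)\oplus(Te^*_i\ot e^*_jV)\bigr)^{\oplus\nu_n(|i-j|)}
 \qquad(1\le n\le d).
\]
Here $T$ acts on the left tensor factors.
\end{itemize}
\end{theorem}

For a finite-dimensional $T$-module $V$ write
\[
 \sigma(V)=\sum_{i=0}^d(-1)^i\dim e_iV,\qquad\qquad
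 \sigma^*(V)=\sum_{i=0}^d(-1)^i\dim e^*_iV.
\]

\begin{corollary}\label{cor:ext}
Let $V,W$ be finite-dimensional $T$-modules.
\begin{itemize}
\item[\rm(i)] Each $\Ext^n_T(V,W)$ has finite dimension.
\item[\rm(ii)] If $\Ext^n_T(V,W)\ne0$, then there are $i,j$ with $|i-j|\ge n$
such that $e_iW,e_jV$ are both nonzero or $e^*_iW,e^*_jV$ are both nonzero.
\item[\rm(iii)] We have
\[
 \sum_{n\ge0}(-1)^n\dim\Ext^n_T(V,W)
 =\frac{\sigma(V)\sigma(W)+\sigma^*(V)\sigma^*(W)}2.
\]
\end{itemize}
\end{corollary}

\begin{corollary}\label{cor:tdp}
Take a tridiagonal pair on $V$ with diameter $d$ and shape
$\{\rho_i\}_{i=0}^d$, and let $T$ be the algebra for its eigenvalues. Then $d$
is the largest integer $n$ with $\Ext^n_T(V,V)\ne0$, and
\[
 \sum_{n=0}^d(-1)^n\dim\Ext^n_T(V,V)=\Bigl(\sum_{i=0}^d(-1)^i\rho_i\Bigr)^2.
\]
If $\rho_i=\rho_0\binom di$ for all $i$, then $\dim\Ext^n_T(V,V)=\rho_n$ for
all $n$.
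\end{corollary}

We also show that these Ext groups do not change when the eigenvalue sequences
are prolonged (Proposition \ref{prop:local}). Because of this,
Corollary \ref{cor:ext} carries over to the $q$-Onsager algebra
(Theorem \ref{thm:ons}).

Let us compare these results with earlier work. The literature on $T$
\cite{NT:structure,NT:mu,NT:shape,INT} concerns spanning sets, the subalgebra
$e^*_0Te^*_0$, and the irreducible modules; for the last of these see also
\cite{IT:aug}. We know of no earlier result on resolutions over $T$ for general
$d$. The nearest homological results concern Lie algebras. Extensions for loop
and current algebras are studied in \cite{FM,BDMN}, and a basic tool there is
the theorem of Garland and Lepowsky \cite{GL}. For the Onsager Lie algebra,
which corresponds to eigenvalues in arithmetic progression in characteristic
zero, Neher and Savage \cite{NS} determined $\Ext^1$ and the blocks. Our proof
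uses no Lie algebra or quantum group, and it treats roots of unity and positive
characteristic along with the other cases.

Several ideas in the proof come from elsewhere. We replace $T$ by a graded
algebra $G$. The device of dropping the relations $\sum e_i=1=\sum e^*_i$
appears in \cite[Section 5]{INT}. We use a variant of the zigzag words of
\cite{NT:shape}, and Proposition \ref{prop:span} is the counterpart of
\cite[Theorem 8.1]{NT:shape}. We prove it by means of an ordering of words,
which later allows us to bound the degrees of syzygies as in \cite{An,GHZ}.
We remove the idempotents one at a time, as in the theory of quasi-hereditary
and affine cellular algebras \cite{CPS,KX}. The modules that arise resemble the
Weyl modules of \cite{CP,BCM}. That general theory gives finite global
dimension, as in \cite{Cui} for quotients of quantum affine algebras, but it
does not give the exact value or the terms of a resolution. We obtain these by
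showing that the syzygies linking two idempotents can be computed in a small
quotient of $G$. This yields a lower bound on their degrees that meets the upper
bound from the zigzag words. The one deep result about $T$ that we quote is
Theorem \ref{thm:mu}, from \cite{INT}.

Theorem \ref{thm:main} and its corollaries are proved in
Section \ref{sec:proof}.

\section{The algebra $T$}

Until the end of Section \ref{sec:proof} we fix a feasible sequence and its
algebra $T$. This section introduces the quotients of $T$ that we need.

To each of the $2d+2$ generators $e_i,e^*_i$ we attach a \emph{vertex}. A vertex
$v$ has an \emph{index} $i$ and a \emph{type}, nonstarred or starred. We write
$e_v$ for its generator and $\vartheta_v$ for its eigenvalue $\theta_i$ or
$\theta^*_i$. For vertices $u,v$ of the same type with indices $i,j$, put
$\partial(u,v)=|i-j|$.

\begin{definition}
A \emph{frame} is a nonempty set $Q$ of vertices such that the indices of each
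type form an interval, and the sizes of the two intervals differ by at most one.
The frame is \emph{square} if the sizes are equal. A \emph{numbering} of $Q$ is
a bijection $Q\to\{0,1,\ldots,N\}$ along which the types alternate and the
indices of each type are monotone. An \emph{end} of $Q$ is a vertex that
receives the number $0$ in some numbering.
\end{definition}

The two types need not be monotone in the same direction. So a vertex is an end
exactly when its index is extreme for its type and this type is at least as
numerous as the other. Deleting an end from a frame with more than one vertex
leaves a frame.

\begin{lemma}\label{lem:chain}
If $Q'\subsetneq Q$ are frames, then some end of $Q$ lies outside $Q'$.
\end{lemma}

\begin{proof}
This is clear if $Q$ is square. Otherwise $Q$ has $r+1$ vertices of one type and
$r$ of the other. If $Q'$ contained the ends of $Q$, it would contain all $r+1$
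vertices of the first type. It would then contain $r$ of the second type, so
$Q'=Q$.
\end{proof}

For a frame $Q$ containing both types, let $T(Q)$ be the quotient of $T$ by the
ideal generated by the $e_v$ with $v\notin Q$. It has the presentation in
Definition \ref{def:T}, restricted to the vertices of $Q$. If $Q$ is square with
$2r$ vertices, then its eigenvalues form a feasible sequence of diameter $r-1$,
and $T(Q)$ is the algebra of that sequence.

\begin{theorem}[{\cite[Theorem 3.9]{INT}}]\label{thm:mu}
For every field and every feasible sequence, there is an algebra isomorphism
from the polynomial ring $\K[x_1,\ldots,x_d]$ onto $e^*_0Te^*_0$ that sends
$x_i$ to $e^*_0(a-\theta_0)\cdots(a-\theta_{i-1})e^*_0$.
\end{theorem}

\begin{corollary}\label{cor:mu}
Let $v$ be an end of a square frame $Q$. In $T(Q)$ consider the elements
$e_ve_we_v$, where $w\in Q$ has the type opposite to $v$. These elements
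commute, and for each $n$ their monomials of degree exactly $n$ are linearly
independent.
\end{corollary}

\begin{proof}
Feasibility is preserved if we interchange the two sequences or reverse one of
them. So Theorem \ref{thm:mu} identifies $e_vT(Q)e_v$ with
$\K[x_1,\ldots,x_{r-1}]$, where $|Q|=2r$. The given elements form a basis for
the span of $1,x_1,\ldots,x_{r-1}$. Their monomials of degree $n$ therefore form
a basis for the polynomials of degree at most $n$.
\end{proof}

We pass between quotients by means of the following standard fact.

\begin{lemma}\label{lem:strat}
Let $J=J^2$ be an ideal of an algebra $B$ that is projective as a right
$B$-module. Then $\Ext$ and $\Tor$ of $B/J$-modules are the same over $B$ as
over $B/J$. In the graded case the gradings also agree.
\end{lemma}

\begin{proof}
Let $M$ be a $B/J$-module. Then $J\ot_BM=0$, since $J=J^2$ and $JM=0$. The
projective resolution $0\to J\to B\to B/J\to0$ gives $\Tor^B_n(B/J,M)=0$ for
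$n>0$. Hence a projective resolution of $M$ over $B$ reduces modulo $J$ to a
projective resolution over $B/J$.
\end{proof}

\section{The algebra $G$}

Fix a frame $Q$. A \emph{word of length $n$} is a sequence $[v_0,\ldots,v_n]$ of
vertices of $Q$ whose types alternate. It goes \emph{from} $v_0$ \emph{to}
$v_n$. The words form a basis of a path algebra, in which
\[
 [v_0,\ldots,v_n]\,[w_0,\ldots,w_l]
 =\delta_{v_n,w_0}\,[v_0,\ldots,v_n,w_1,\ldots,w_l].
\]

\begin{definition}
Let $G=G(Q)$ be the quotient of this path algebra by the relations
\begin{equation}\label{eq:rel}
 \sum_w\vartheta_w^k\,[u,w,v]=0\qquad\qquad(0\le k<\partial(u,v)).
\end{equation}
Here $u,v\in Q$ have the same type, and $w$ runs over the vertices of $Q$ of the
other type. We write $\ep_v=[v]$.
\end{definition}

The algebra $G=\bigoplus_{n\ge0}G_n$ is graded by length, and we put
$G_+=\bigoplus_{n>0}G_n$. Reversal of words gives an antiautomorphism $\dagger$
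of $G$. If $Q\setminus\{v\}$ is a frame, then
$G(Q\setminus\{v\})=G/G\ep_vG$.

Let $\omega$ be the sum of all words of length $1$, and put $z=\omega^2$. The
relations with $k=0$ give $z=\sum_{v,w}[v,w,v]$. So $z$ commutes with $\omega$
and with every $\ep_v$. These elements generate $G$, since
$[u,v]=\ep_u\omega\ep_v$. Therefore $z$ is central.

\begin{lemma}\label{lem:morita}
Suppose that $Q$ contains both types. Put $\tau(v)=1$ for $v$ nonstarred and
$\tau(v)=2$ for $v$ starred, and let $E_{ij}$ denote the matrix units. The map
\[
 \pi:[v_0,\ldots,v_n]\mapsto e_{v_0}\cdots e_{v_n}E_{\tau(v_0)\tau(v_n)}
\]
induces an isomorphism $G/(z-1)G\to\Mat_2(T(Q))$.
\end{lemma}

\begin{proof}
The map $\pi$ respects products and the relations \eqref{eq:rel}. Also
$\pi(\omega)=E_{12}+E_{21}$, so $\pi(z)=1$. Now work in $G/(z-1)G$, and let $f$
be the sum of the nonstarred $\ep_v$. We have $\omega^2=1$ and
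$\omega f=(1-f)\omega$. So $f,f\omega,\omega f,1-f$ are matrix units, and
$G/(z-1)G=\Mat_2(B)$ with $B=f(G/(z-1)G)f$. The algebra $B$ is generated by the
$\ep_v$ with $v$ nonstarred and the $\omega\ep_w\omega$ with $w$ starred. By
\eqref{eq:rel} these elements satisfy the defining relations of $T(Q)$. We
obtain a surjection $T(Q)\to B$ whose composite with $\pi$ is the identity.
\end{proof}

Thus the $G$-modules on which $z=1$ are equivalent to the $T(Q)$-modules. Under
this equivalence $G\ep_v/(z-1)G\ep_v$ corresponds to $T(Q)e_v$. Note also that
$z-1$ acts injectively on every graded $G$-module, as one sees from the
component of lowest degree.

\section{The zigzag words in $G$}\label{sec:zz}

In this section and the next we fix a frame $Q$ with a numbering, and we denote
each vertex by its number in $\{0,\ldots,N\}$. Two vertices $u,v$ have the same
type exactly when they have the same parity, and then
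$\partial(u,v)=|u-v|/2$. The \emph{steps} of a word $[v_0,\ldots,v_n]$ are the
odd integers $\ell_k=|v_k-v_{k-1}|$ for $1\le k\le n$.

\begin{definition}\label{def:zz}
A word is \emph{zigzag} if
\begin{itemize}
\item[(i)] the differences $v_k-v_{k-1}$ alternate in sign, and
\item[(ii)] there is no $k$ with $\ell_{k-1}\ge\ell_k<\ell_{k+1}$.
\end{itemize}
\end{definition}

A word is zigzag exactly when all its subwords of length $2$ and $3$ are zigzag.
Here a subword consists of consecutive entries.

For a word $x$ of length $n$ put $L(x)=\{(\ell_k,-k)\mid1\le k\le n\}$, and
order these pairs lexicographically. For words $x,y$ of equal length, write
$x\prec y$ if $L(x)\ne L(y)$ and the largest element of the symmetric difference
lies in $L(y)$. Informally, a word is large if it takes a long step early. This
rule totally orders the sets $L(x)$. If $x\prec y$, then $pxp'\prec pyp'$
whenever these products are words.

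\begin{proposition}\label{prop:span}
In $G$, a word $x$ that is not zigzag is a linear combination of zigzag words
$y\succ x$ with the same length, first vertex and last vertex.
\end{proposition}

\begin{proof}
There are finitely many words of each length. So it suffices to write $x$ as a
combination of larger words, zigzag or not. Since $\prec$ respects products, we
need only treat two cases.

First let $x=[u,w,v]$ violate Definition \ref{def:zz}(i), so that $w$ lies
strictly between $u$ and $v$. There are exactly $\partial(u,v)$ such vertices
$w$, and their eigenvalues are distinct. By Vandermonde's determinant, the
relations \eqref{eq:rel} express $x$ through the words $[u,w',v]$ with $w'$ not
between $u$ and $v$. Each of these has a step greater than $|u-v|$, and so is
larger than $x$.

Next let $x=[u,i,j,v]$ satisfy (i) and violate (ii). Reversing the numbering
does not change steps, so we may assume $u\le j<i<v$. Then $\ell_1<v-u$ and
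$\ell_2,\ell_3\le v-u$. Hence every word $[u,i',j',v]$ with $i'\ge v$ or $j'<u$
is larger than $x$. We show that these words span $\ep_uG_3\ep_v$.

Suppose that a nonzero linear functional $\varphi$ on $\ep_uG_3\ep_v$ vanishes
on all of them. Let $\Sigma$ be the set of pairs $(i',j')$ with
$\varphi([u,i',j',v])\ne0$. Then $\Sigma$ is nonempty, and its members satisfy
$i'<v$ and $j'\ge u$. By \eqref{eq:rel} and Vandermonde's determinant, for each
$(i',j')\in\Sigma$ there are more than $\partial(i',v)$ members of $\Sigma$ with
first entry $i'$, and more than $\partial(u,j')$ members with second entry $j'$.

Let $i_0$ be the least first entry in $\Sigma$, and put $m=(v-i_0)/2$. More than
$m$ of the vertices $u,u+2,u+4,\ldots$ occur as second entries with $i_0$. So
one of them satisfies $j_0\ge u+2m$. Then more than $m$ first entries occur with
$j_0$. But they all lie in $\{i_0,i_0+2,\ldots,v-2\}$, a set of size $m$. This
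is a contradiction.
\end{proof}

We now describe the zigzag words that meet the vertex $0$. Let $r$ be the number
of odd vertices, so that $N=2r-1$ or $N=2r$. Call a zigzag word from $0$
\emph{strict} if its steps strictly decrease. The word $[0]$ is strict.

\begin{lemma}\label{lem:words}
The following hold.
\begin{itemize}
\item[\rm(i)] The zigzag words from $0$ correspond, by their steps, to the
finite sequences $2r-1\ge\ell_1\ge\ell_2\ge\cdots$ of positive odd integers.
Such a word satisfies $0=v_0\le v_2\le\cdots\le v_3\le v_1$.
\item[\rm(ii)] The zigzag words containing the vertex $0$ are the words
$p^\dagger x$, where $p$ is strict and $x$ is a zigzag word from $0$. This
factorization is unique.
\item[\rm(iii)] There are $\binom rn$ strict words of length $n$.
\item[\rm(iv)] For $0\le i\le r-1$ there are $\binom{r-1}i$ strict words from
$0$ to $2i$. The number of these with length $2k$ is the coefficient of
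$\lambda^ks^i$ in $\bigl(1+\frac{\lambda s}{1-s}\bigr)^{r-i}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Since $v_2\ge0$ we have $\ell_2\le\ell_1$. Definition \ref{def:zz}(ii) then
gives $\ell_3\le\ell_2$, and so on. The remaining assertions are clear.

(ii) Cut the word at the first $k$ with $v_k=0$. If $k\ge2$ then $v_{k-2}>0$, so
$\ell_{k-1}<\ell_k$. Definition \ref{def:zz}(ii) now forces
$\ell_1<\cdots<\ell_k$. Conversely each $p^\dagger x$ is zigzag. Uniqueness
holds because a strict word never returns to $0$.

(iii) This follows from (i).

(iv) Write the steps as $\ell_j=2n_j-1$ with $r\ge n_1>\cdots>n_{2k}\ge1$. Let
$X$ be the union of the integer intervals $[n_{2j},n_{2j-1})$. The word ends at
$2|X|$. This gives a bijection with the subsets $X$ of $\{1,\ldots,r-1\}$ that
have $i$ elements and $k$ maximal runs. The $r-1-i$ elements outside $X$
determine $r-i$ gaps, and each gap is empty or holds one run.
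\end{proof}

\section{The ideal $G\ep G$}

Keep the notation of Section \ref{sec:zz}. Put $\ep=\ep_0$ and $R=\ep G\ep$. For
each odd vertex $w$ put $y_w=[0,w,0]$.

\begin{lemma}\label{lem:R}
The algebra $R$ is the polynomial ring in the $r$ elements $y_w$.
\end{lemma}

\begin{proof}
If $r=0$ then $G=\K$, so assume $r\ge1$. Suppose $N=2r$. By
Lemma \ref{lem:words}(i) no zigzag word goes from $0$ to $N$. Hence
$\ep G\ep_N=0$, and
\begin{equation}\label{eq:drop}
 \ep\,G(Q)=\ep\,G(Q\setminus\{N\})\qquad\qquad(N=2r).
\end{equation}
So we may assume that $Q$ is square. By Proposition \ref{prop:span} and
Lemma \ref{lem:words}(i), the component $R_{2n}$ is spanned by the products
$y_{w_1}\cdots y_{w_n}$ with $w_1\ge\cdots\ge w_n$. Their images under $\pi$ are
linearly independent by Corollary \ref{cor:mu}. So they form a basis of
$R_{2n}$, and $\pi$ is injective on $R_{2n}$. Finally $y_vy_w-y_wy_v$ lies in
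$R_4$ and in the kernel of $\pi$, so it is zero.
\end{proof}

Let $\Gamma$ be the matrix over $R$ indexed by the $2^r$ strict words, with
$(p,p')$-entry $p\,p'^\dagger$.

\begin{lemma}\label{lem:gram}
We have $\det\Gamma\ne0$.
\end{lemma}

\begin{proof}
We use induction on $r$. The case $r=0$ is trivial. For $r\ge1$ we may assume
$N=2r-1$, by \eqref{eq:drop}. Put
\[
 \ep'=\ep_N,\quad R'=\ep'G\ep',\quad\alpha=[0,N],\quad
 y=\alpha\alpha^\dagger,\quad y'=\alpha^\dagger\alpha.
\]
Reversing the numbering interchanges $0$ and $N$. So $R,R'$ are both polynomial
rings, with $y,y'$ among their respective variables.

A zigzag word from $0$ to $N$ has first step $N$, so $\ep G\ep'=\alpha R'$. By
symmetry $\ep'G\ep=\alpha^\dagger R$, and applying $\dagger$ gives
\[
 \ep G\ep'=\alpha R'=R\alpha,\qquad\qquad\ep G\ep'G\ep=yR.
\]
Multiplication by $\alpha$ is injective on $R$ and on $R'$, since $y$ and $y'$
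are not zero divisors. So there is an isomorphism $\phi:R'\to R$ with
$\alpha g=\phi(g)\alpha$ for $g\in R'$. It sends $y'$ to $y$.

The strict words fall into two classes of size $2^{r-1}$. The first class
consists of the strict words of the frame $Q\setminus\{N\}$. The second consists
of the words $\alpha p$, where $p$ is a strict word of $Q\setminus\{0\}$ for the
reversed numbering. Accordingly
\[
 \Gamma=\begin{pmatrix}U&yX\\ yY&y\,\phi(U')\end{pmatrix},
\]
where $U,X,Y$ have entries in $R$ and $U'$ has entries in $R'$. Now
$R/yR=\ep\,G(Q\setminus\{N\})\ep$, and $U$ reduces modulo $y$ to the matrix
$\Gamma$ of this smaller frame. By induction $y$ does not divide $\det U$.
Likewise $y'$ does not divide $\det U'$. Take the factor $y$ out of each of the
lower rows of $\Gamma$. The remaining determinant is congruent to
$\det U\cdot\phi(\det U')$ modulo the prime $y$, and so it is nonzero.
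\end{proof}

The freeness assertion below is a graded version of one conjectured for $T$ in
\cite[Section 13]{NT:mu}.

\begin{proposition}\label{prop:cell}
The strict words $p$ form a basis of the left $R$-module $\ep G$, and the words
$p^\dagger$ form a basis of the right $R$-module $G\ep$. Multiplication
$G\ep\ot_R\ep G\to G\ep G$ is bijective. In particular $G\ep G$ is projective as
a right $G$-module.
\end{proposition}

\begin{proof}
Proposition \ref{prop:span} and Lemma \ref{lem:words}(ii) give
$G\ep=\sum_pp^\dagger R$. Applying $\dagger$ gives $\ep G=\sum_pRp$. It remains
to show that a relation $\sum_{p,p'}p^\dagger Z_{pp'}\,p'=0$ with $Z_{pp'}\in R$
forces $Z=0$. Multiply it on the left by strict words and on the right by their
reversals. We obtain $\Gamma Z\Gamma=0$, so $Z=0$ by Lemma \ref{lem:gram}.
\end{proof}

\begin{corollary}\label{cor:basis}
The zigzag words form a basis of $G$.
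\end{corollary}

\begin{proof}
They span $G$, so it suffices to count them by length. By
Lemma \ref{lem:words}, those that contain $0$ have generating function
$(1+t)^r(1-t)^{-r}$. By Lemma \ref{lem:R} and Proposition \ref{prop:cell}, the
ideal $G\ep G$ has Hilbert series $(1+t)^{2r}(1-t^2)^{-r}$, which is the same.
By induction on $|Q|$, the zigzag words that avoid $0$ form a basis of
$G/G\ep G$.
\end{proof}

\section{The syzygies of $G$}

Let $Q$ be a frame and $G=G(Q)$. For $v\in Q$, let $S_v$ be the one-dimensional
left or right module in degree $0$ on which $\ep_v=1$. Every graded $G$-module
$M$ that is bounded below has a minimal graded projective resolution. Its $n$th
term is
\begin{equation}\label{eq:minres}
 F_n=\bigoplus_{u\in Q}G\ep_u\ot\Tor^G_n(S_u,M),
\end{equation}
and its differential maps $F_n$ into $G_+F_{n-1}$. We abbreviate
$H_n(u,v)=\Tor^G_n(S_u,S_v)$. The goal of this section is to determine these
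graded spaces.

\begin{theorem}\label{thm:tor}
The following hold for $u,v\in Q$.
\begin{itemize}
\item[\rm(i)] If $u=v$, then $H_0(u,v)=\K$ in degree $0$, and $H_n(u,v)=0$ for
$n\ne0$.
\item[\rm(ii)] If $u,v$ have opposite types, then $H_1(u,v)=\K$ in degree $1$,
and $H_n(u,v)=0$ for $n\ne1$.
\item[\rm(iii)] If $u,v$ have the same type and $m=\partial(u,v)\ge1$, then
$H_0(u,v)=H_1(u,v)=0$. For $k\ge1$ the space $H_{k+1}(u,v)$ is concentrated in
degree $2k$ and has dimension $b_k(m)$.
\end{itemize}
\end{theorem}

The proof needs three lemmas.

\begin{lemma}\label{lem:localG}
The graded space $H_n(u,v)$ may be computed over $G(Q')$, for any frame
$Q'\subseteq Q$ that contains $u$ and $v$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chain} we can pass from $Q$ to $Q'$ by deleting ends one at a
time. By Proposition \ref{prop:cell}, Lemma \ref{lem:strat} applies to each
deletion.
\end{proof}

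\begin{lemma}\label{lem:upper}
For $n\ge1$ the space $H_n(u,v)$ vanishes in degrees greater than $2n-1$.
\end{lemma}

\begin{proof}
Choose a numbering. Let $G^\circ$ be the quotient of the path algebra by the
words that are not zigzag. The space $H_n(u,v)$ is the homology of the bar
complex with terms $\ep_uG_+\ot_{G_0}\cdots\ot_{G_0}G_+\ep_v$. By
Corollary \ref{cor:basis} this complex has a basis of tensors
$x_1\ot\cdots\ot x_n$ of zigzag words of positive length. In each degree, filter
it by the set $L(x_1\cdots x_n)$ of the concatenated word. By
Proposition \ref{prop:span} this is a finite filtration by subcomplexes, and the
associated graded complex is the bar complex of $G^\circ$. So it suffices to
prove the bound for $G^\circ$.

The kernel of $G^\circ\ep_v\to S_v$ is a direct sum of left ideals $G^\circ p$,
with $p$ of length $1$. Now let $p$ be any zigzag word of positive length, with
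first vertex $w$. The kernel of the map $G^\circ\ep_w\to G^\circ p$,
$x\mapsto xp$, is spanned by the zigzag words $x$ for which $xp$ is not zigzag.
An offending subword of $xp$ has length at most $3$ and contains a step of $p$.
So this kernel is the direct sum of left ideals $G^\circ p'$, where $p'$ runs
over those $x$ that have no proper final segment with the same property. Each
$p'$ has length $1$ or $2$. Iterating, we obtain a projective resolution of
$S_v$ whose $n$th term is generated in degrees at most $1+2(n-1)$.
\end{proof}

For $m\ge1$ define
\[
 c_m(\lambda)=\sum_{k=1}^m(-1)^{k-1}b_k(m)\lambda^k\in\mathbb Z[\lambda],
\]
and put $c_0=1$. We write $[s^i]$ for the coefficient of $s^i$ in a power
series.

\begin{lemma}\label{lem:catalan}
The following hold for $m\ge1$.
\begin{itemize}
\item[\rm(i)] $\displaystyle
 \sum_{j=1}^mc_j(\lambda)\,[s^{m-j}]\Bigl(1+\frac{\lambda s}{1-s}\Bigr)^j
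 =\sum_{k\ge0}\binom m{2k+1}\lambda^{k+1}$.
\item[\rm(ii)] $\nu_1(m)=1$ and $\displaystyle
 \frac{c_m(\lambda)-1}{1-\lambda}=\sum_{n\ge1}(-1)^n\nu_n(m)\lambda^{n-1}$.
\item[\rm(iii)] $\sum_{n\ge1}(-1)^n\nu_n(m)$ is $-1$ for $m$ odd and $0$ for $m$
even.
\end{itemize}
\end{lemma}

\begin{proof}
The equation $c+c^2=Y$ has a unique power series solution without constant term,
namely $\sum_{k\ge1}(-1)^{k-1}C_{k-1}Y^k$. Also
$[\xi^m]\,\xi^k(1-\xi)^{-2k}=\binom{m+k-1}{2k-1}$. So
$c=\sum_{m\ge1}c_m(\lambda)\xi^m$ satisfies
\begin{equation}\label{eq:quad}
 c+c^2=\frac{\lambda\xi}{(1-\xi)^2}.
\end{equation}

(i) Substitute $\xi=s\bigl(1+\frac{\lambda s}{1-s}\bigr)$ and put
$\Delta=(1-s)^2-\lambda s^2$. Then $1-\xi=\Delta/(1-s)$. The right side of
\eqref{eq:quad} becomes
\[
 \frac{\lambda s(1-s)(1-s+\lambda s)}{\Delta^2}
 =\frac{\lambda s}\Delta\Bigl(1+\frac{\lambda s}\Delta\Bigr).
\]
Hence $c=\lambda s/\Delta=\sum_{k\ge0}\lambda^{k+1}s^{2k+1}(1-s)^{-2k-2}$. Now
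compare the coefficients of $s^m$.

(ii) At $\lambda=1$ equation \eqref{eq:quad} gives $c=\xi/(1-\xi)$. So
$\nu_1(m)=c_m(1)=1$, and
$c_m(\lambda)-1=\sum_k(-1)^kb_k(m)(1-\lambda^k)$. Divide by $1-\lambda$ and use
\eqref{eq:bnu}.

(iii) By (ii) the sum equals $-c_m'(1)$. Differentiating \eqref{eq:quad} with
respect to $\lambda$ at $\lambda=1$ gives
$\sum_mc_m'(1)\xi^m=\xi/(1-\xi^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tor}]
(i) Apply Lemma \ref{lem:localG} with $Q'=\{v\}$, for which $G(Q')=\K$.

(ii) Apply Lemma \ref{lem:localG} with $Q'=\{u,v\}$. The algebra $G'=G(Q')$ has
no relations. The minimal resolution of $S_v$ is
$0\to G'\ep_u\to G'\ep_v\to S_v\to0$, where the first map is right
multiplication by $[u,v]$.

(iii) Consider the minimal resolution \eqref{eq:minres} of $S_v$. We have
$F_0=G\ep_v$, and $F_1$ is generated in degree $1$ at the vertices of the type
opposite to $v$. By (ii), for $n\ge2$ every generator of $F_n$ belongs to a
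vertex of the same type as $v$. Such a generator has even degree, because words
joining vertices of the same type have even length. By minimality, the least
degree of a generator increases strictly with $n$. Therefore for $n\ge2$ the
generators of $F_n$ have even degrees that are at least $2n-2$. By
Lemma \ref{lem:upper} these degrees equal $2n-2$.

It remains to find the dimensions. Let $\chi(u,v)$ be the alternating sum of the
Hilbert series of the spaces $H_n(u,v)$, in the variable $t$. Different $n$
contribute to different degrees. So it suffices to show
$\chi(u,v)=c_m(t^2)$, and we do this by induction on $m$.

By Lemma \ref{lem:localG} we may assume that $Q$ is numbered $0,\ldots,2m$, with
$u=0$ and $v=2m$. Then $r=m$. Multiply the resolution of $S_v$ on the left by
$\ep_0$. The result is exact, since $\ep_0S_v=0$. Take Hilbert series and divide
by that of $R$. By Proposition \ref{prop:cell},
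\[
 \sum_{w=0}^{2m}h_w(t)\,\chi(w,v)=0,
\]
where $h_w(t)$ counts the strict words from $0$ to $w$ by length. We have
$h_{2m}=0$, and $\chi(w,v)=-t$ for odd $w$. By Lemma \ref{lem:words}(iii),(iv)
the equation becomes
\[
 \sum_{j=1}^m\chi(2m-2j,v)\,[s^{m-j}]\Bigl(1+\frac{t^2s}{1-s}\Bigr)^j
 =\sum_{k\ge0}\binom m{2k+1}t^{2k+2}.
\]
For $j<m$ we have $\chi(2m-2j,v)=c_j(t^2)$ by induction. The term with $j=m$ is
$\chi(u,v)$. Comparison with Lemma \ref{lem:catalan}(i) gives
$\chi(u,v)=c_m(t^2)$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Now let $Q$ consist of all $2d+2$ vertices, so that $T(Q)=T$, and put $G=G(Q)$.
For a $T$-module $V$ of any dimension, define a graded $G$-module
$\tV=\bigoplus_{n\ge0}\tV_n$ as follows. Each $\tV_n$ is a copy of $V$. The
element $\omega$ maps $\tV_n$ identically onto $\tV_{n+1}$. On $\tV_n$ the
idempotent $\ep_v$ acts as $e_v$ if $v$ is nonstarred and $n$ is even, or if $v$
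is starred and $n$ is odd. Otherwise it acts as zero. The relations
\eqref{eq:rel} hold by Definition \ref{def:T}.

The module $\tV$ is generated by $\tV_0$, and $z$ acts on it injectively. Under
Lemma \ref{lem:morita} the module $\tV/(z-1)\tV$ corresponds to $V$.

\begin{proposition}\label{prop:torV}
For $n>d$ and every vertex $u$ we have $\Tor^G_n(S_u,\tV)=0$. If $V$ has finite
dimension, then $\dim\Tor^G_n(S_u,\tV)$ is given by the following table.
\[
\begin{array}{c|ccc}
 & n=0 & n=1 & n\ge2\\ \hline
 u\text{ nonstarred} & \dim e_uV & 0 & D_n(u)\\
 u\text{ starred} & 0 & D_1(u) & D_n(u)
\end{array}
\]
Here $D_n(u)=\sum_v\nu_n(\partial(u,v))\dim e_vV$, the sum being over the
vertices $v$ of the same type as $u$.
\end{proposition}

\begin{proof}
Put $\oV=\tV/z\tV$. Its component of degree $1$ is a submodule. This submodule
is the sum of the $S_v\ot e_vV$ over the starred $v$, placed in degree $1$. The
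quotient is the sum of the $S_v\ot e_vV$ over the nonstarred $v$, placed in
degree $0$. Let $n\ge1$. By Theorem \ref{thm:tor}, the space
$\Tor_{n+1}^G(S_u,\oV)$ vanishes if $n>d$. It is concentrated in degree $2n$ if
$u$ is nonstarred, and in degree $2n+1$ if $u$ is starred.

The element $z$ is central and annihilates $S_u$, so it acts as zero on
$\Tor^G_n(S_u,\tV)$. Hence the sequence $0\to\tV\xrightarrow{z}\tV\to\oV\to0$
yields a surjection
\[
 \Tor^G_{n+1}(S_u,\oV)\to\Tor^G_n(S_u,\tV)
\]
that lowers degrees by $2$. This proves the first assertion. It also shows for
$n\ge1$ that
\begin{equation}\label{eq:pure}
 \Tor^G_n(S_u,\tV)\text{ is concentrated in degree }
 \begin{cases}2n-2&\text{if $u$ is nonstarred,}\\
              2n-1&\text{if $u$ is starred.}\end{cases}
\end{equation}

Now let $V$ have finite dimension. The column $n=0$ of the table holds because
$\tV_0$ generates $\tV$. The zero in the column $n=1$ follows from
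\eqref{eq:pure}, since $\Tor_1$ lives in positive degrees. For the other
entries, let $\chi_u(M)$ be the alternating sum of the Hilbert series of the
spaces $\Tor^G_n(S_u,M)$, and put $\lambda=t^2$. We have
$(1-\lambda)\chi_u(\tV)=\chi_u(\oV)$. Theorem \ref{thm:tor} evaluates
$\chi_u(\oV)$, and we find
\[
 \chi_u(\tV)=
 \begin{cases}
 \displaystyle\sum_v\frac{c_{\partial(u,v)}(\lambda)-\lambda}{1-\lambda}\dim e_vV
   &\text{if $u$ is nonstarred,}\\[3ex]
 \displaystyle t\sum_v\frac{c_{\partial(u,v)}(\lambda)-1}{1-\lambda}\dim e_vV
   &\text{if $u$ is starred.}
 \end{cases}
\]
The sums are over the vertices of the same type as $u$. Expand them by
Lemma \ref{lem:catalan}(ii). By \eqref{eq:pure} the remaining entries can be
read off from the coefficients.
\end{proof}

For the lower bound on the global dimension we need the following modules. Put
$e=e_0$ and $\Lambda=eTe$. Reduce Lemma \ref{lem:R} and
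Proposition \ref{prop:cell} modulo $z-1$, noting that $z\ep=\sum_wy_w$. We see
that $\Lambda$ is a polynomial ring in $d$ variables, and that $Te$ is a free
right $\Lambda$-module. So for a $\Lambda$-module $X$ and a $T$-module $W$,
\[
 \Ext^n_T(Te\ot_\Lambda X,W)\cong\Ext^n_\Lambda(X,eW).
\]
Suppose that $X$ is a simple $\Lambda$-module and $eW\cong X$. The localization
of $\Lambda$ at the annihilator of $X$ is regular of dimension $d$. The Koszul
complex then gives
\begin{equation}\label{eq:koszul}
 \dim\Ext^n_T(Te\ot_\Lambda X,W)=\binom dn\dim X.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $V$ be a $T$-module, and take the minimal resolution \eqref{eq:minres} of
$\tV$. By Proposition \ref{prop:torV} it has length at most $d$. It remains
exact modulo $z-1$, because $z-1$ acts injectively on graded modules. By
Lemma \ref{lem:morita} we obtain a projective resolution of $V$ over $T$ with
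terms
\[
 \bigoplus_uTe_u\ot\Tor^G_n(S_u,\tV)\qquad\qquad(0\le n\le d).
\]
So the global dimension is at most $d$. It is at least $d$ by
\eqref{eq:koszul}, applied with $W=Te\ot_\Lambda X$. The left and right global
dimensions agree, since $T$ has an antiautomorphism that fixes its generators.
This proves (i).

Now let $V$ have finite dimension. By Proposition \ref{prop:torV}, the term with
$n\ge2$ is $P_n$. The terms with $n=0$ and $n=1$ are
\[
 \bigoplus_iTe_i\ot e_iV
 \qquad\text{and}\qquad
 \bigoplus_{i\ne j}Te^*_i\ot e^*_jV.
\]
Add the module $\bigoplus_{i\ne j}Te_i\ot e_jV$ to both, with the identity map
between the two copies. They become $T\ot V$ and $P_1$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ext}]
Apply $\Hom_T(-,W)$ to the resolution, and use $\Hom_T(Te_u,W)=e_uW$. This gives
(i) and (ii). By Lemma \ref{lem:catalan}(iii), the Euler characteristic of the
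resulting complex is
\[
 \dim V\dim W-\sum_{i-j\text{ odd}}
 (\dim e_iW\dim e_jV+\dim e^*_iW\dim e^*_jV).
\]
The nonstarred part of the sum is $(\dim V\dim W-\sigma(V)\sigma(W))/2$. The
starred part is the same with $\sigma^*$ in place of $\sigma$. This gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tdp}]
The vanishing for $n>d$ and the displayed formula follow from
Corollary \ref{cor:ext}. The case $d=0$ is trivial, so let $d\ge1$. Since $V$ is
irreducible, $X=eV$ is a simple $\Lambda$-module, of dimension $\rho_0$. Put
$M=Te\ot_\Lambda X$. There is an exact sequence $0\to M'\to M\to V\to0$.

By Lemma \ref{lem:words}(iv), the free $\Lambda$-module $e_iTe$ has rank
$\binom di$. So
\begin{equation}\label{eq:weyl}
 \dim e_iM=\rho_0\binom di\qquad\qquad(0\le i\le d).
\end{equation}
If $\rho_i=\rho_0\binom di$ for all $i$, then $M=V$, and the last assertion
follows from \eqref{eq:koszul}.

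In general, we can number $Q$ so that $e$ has number $0$ and either one of
$e^*_0,e^*_d$ has number $N$. The only strict word from $0$ to $N$ is $[0,N]$,
so $e^*_0Te$ and $e^*_dTe$ have rank $1$. Thus each of $e_0,e_d,e^*_0,e^*_d$ has
rank $\rho_0$ on $M$. It has the same rank on $V$, so it annihilates $M'$. By
Corollary \ref{cor:ext}(ii) we get $\Ext^d_T(M',V)=0$. Therefore
$\Ext^d_T(V,V)$ maps onto $\Ext^d_T(M,V)$, which is nonzero by
\eqref{eq:koszul}.
\end{proof}

Finally we compare different diameters.

\begin{proposition}\label{prop:local}
Let $Q'$ be a square frame, and let $V,W$ be $T(Q')$-modules. Then the natural
map $\Ext^n_{T(Q')}(V,W)\to\Ext^n_T(V,W)$ is bijective for all $n$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:chain} it suffices to treat the deletion of an end
$v\notin Q'$ from a frame $Q''\supsetneq Q'$. Put $B=G(Q'')$ and $J=B\ep_vB$. By
Proposition \ref{prop:cell}, the right module $J/(z-1)J$ is projective over
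$B/(z-1)B$. Since $z-1$ acts injectively on $B/J$, this module is the ideal of
$B/(z-1)B$ generated by $\ep_v$. Now apply Lemmas \ref{lem:strat} and
\ref{lem:morita}.
\end{proof}

\section{The $q$-Onsager algebra}

In this section $\K$ is algebraically closed, and $q\in\K$ is nonzero and not a
root of unity. Put $\beta=q^2+q^{-2}$. The $q$-Onsager algebra $\mathcal O_q$
\cite{T:two,Bas} has generators $A,A^*$ and two relations. One is
\[
 A^3A^*-(\beta+1)A^2A^*A+(\beta+1)AA^*A^2-A^*A^3=(q^2-q^{-2})^2(A^*A-AA^*),
\]
and the other is obtained from it by interchanging $A$ and $A^*$. Let
$\mathcal C$ be the abelian category of $\mathcal O_q$-modules, of any
dimension, on which $A$ and $A^*$ are diagonalizable with finitely many
eigenvalues.

Make $\K$ into a graph by joining $w+w^{-1}$ to $q^2w+q^{-2}w^{-1}$ for each
$w\ne0$, omitting loops. Each component is a path, infinite in one or both
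directions.

\begin{theorem}\label{thm:ons}
The category $\mathcal C$ is the direct sum of subcategories
$\mathcal C(\Omega,\Omega^*)$. Here $\Omega,\Omega^*$ are components of the
graph, and $\mathcal C(\Omega,\Omega^*)$ consists of the modules on which $A$
has its eigenvalues in $\Omega$ and $A^*$ has its eigenvalues in $\Omega^*$.

Index each of $\Omega,\Omega^*$ by consecutive integers along the path, and let
$e_i,e^*_i$ be the corresponding projections onto eigenspaces. Then for
finite-dimensional $V,W$ in $\mathcal C(\Omega,\Omega^*)$, the Yoneda groups
$\Ext^n_{\mathcal C}(V,W)$ satisfy Corollary {\rm\ref{cor:ext}(i)--(iii)}.
\end{theorem}

\begin{proof}
Let $A$ be diagonalizable, with projections $E_\mu$ onto its eigenspaces. The
first relation says that
\[
 (\mu-\mu')\bigl(\mu^2-\beta\mu\mu'+\mu'^2+(q^2-q^{-2})^2\bigr)E_\mu A^*E_{\mu'}=0
\]
for all $\mu,\mu'$. For $\mu=w+w^{-1}$, the roots in $\mu'$ of the second factor
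are $q^{\pm2}w+q^{\mp2}w^{-1}$. So the relation holds exactly when
$E_\mu A^*E_{\mu'}=0$ for all distinct nonadjacent $\mu,\mu'$. In particular
$\sum_{\mu\in\Omega}E_\mu$ commutes with $A^*$. The same holds with $A$ and
$A^*$ interchanged, and the decomposition follows.

Along a path we have $\theta_{i-1}-\beta\theta_i+\theta_{i+1}=0$. So any two
finite subpaths of $\Omega$ and $\Omega^*$ of equal length form a feasible
sequence. By the previous paragraph, $\mathcal C(\Omega,\Omega^*)$ is the
directed union of the module categories of the corresponding algebras $T$. An
$n$-fold extension involves finitely many modules, and so does an equivalence
between two of them. Hence $\Ext^n_{\mathcal C}(V,W)$ is the direct limit of the
groups $\Ext^n_T(V,W)$. By Proposition \ref{prop:local} all the maps in this
system are bijective.
\end{proof}

\section{Remarks}

We close with two comments and two questions.

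Feasibility enters the proof of Theorem \ref{thm:main} only through
Theorem \ref{thm:mu}. In particular, Proposition \ref{prop:span} needs only that
the eigenvalues of each type be distinct. Note also that the bound
$\rho_i\le\rho_0\binom di$ of \cite{NT:shape} is visible in \eqref{eq:weyl}.

Theorem \ref{thm:tor} gives the terms of minimal resolutions over $G$. We have
not given closed formulas for the differentials, and we do not claim that the
resolution in Theorem \ref{thm:main} is the smallest one over $T$.

\begin{problem}
For which feasible sequences does Theorem \ref{thm:main}(ii) remain true when
each nonzero $\nu_n(m)$ is replaced by $1$? This change is consistent with
Corollary \ref{cor:ext}, and it has no effect for $d\le2$.
\end{problem}

\begin{problem}
Which tridiagonal pairs satisfy $\dim\Ext^n_T(V,V)=\rho_n$ for all $n$? By
Corollary \ref{cor:tdp}, those with $\rho_i=\rho_0\binom di$ for all $i$ do.
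\end{problem}

\end{document}
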